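\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}_c(P)}
\newcommand{\dy}{\,\frac{dy}{y}}
\newcommand{\ds}{\,\frac{ds}{s}}

\title{A short proof of the duality of tent spaces\\ associated with semigroups of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Mei's duality theorems for the tent spaces of a quasi-monotone semigroup. The inclusion $\T_\infty\subset(\T_1)^*$ is obtained by adding two positive $2\times2$ matrices and summing over dyadic scales. The reverse inclusion comes from an explicit norming function. We then derive the $H^1$-BMO duality for the subordinated Poisson semigroup from one quadratic estimate in a weighted Hilbert space. The setting throughout is a semifinite von Neumann algebra.
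\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The tent spaces of Coifman, Meyer and Stein \cite{CMS} measure a function on the upper half space by integrating its square over cones or over Carleson boxes. The duality between these two measurements is one route to Fefferman's $H^1$-BMO theorem. A general measure space or von Neumann algebra has neither cones nor boxes, and Mei \cite{M1} showed that a semigroup of positive operators can stand in for both. His main result concerns tent spaces $\T_1$ and $\T_\infty$ defined from the semigroup alone. If the semigroup is quasi-monotone, then $\T_\infty\subset(\T_1)^*$, and the reverse inclusion is characterized by an $L^{1/2}$ condition. He deduced an $H^1$-BMO duality for the subordinated Poisson semigroup. The BMO spaces were developed further in \cite{JM}, and the method of \cite{M1} was adapted to Meyer's gradient form in \cite{M2}. We know of no proof of the tent space theorems other than the original one.

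In this article we prove these results again. Three parts of the argument become simpler.

For the first inclusion, \cite{M1} designs a pair of truncated square functions for each kind of monotonicity. It differentiates these operator square roots, inverts one of them, and establishes two differential inequalities. We use one recursion, and estimate each of its steps by adding two positive matrices. Nothing is differentiated or inverted, and monotonicity serves only to choose the sampling times.

For the reverse inclusion, \cite{M1} constructs a Hilbert module and applies the complementation theorem of Junge and Sherman \cite{JS}. We write down a function that norms a given element of $\T_1$.

For the $H^1$-BMO duality, \cite{M1} integrates by parts with the gradient form in one direction, and bounds the $H^1$ norm of test elements through a long series of lemmas in the other. We observe that the Poisson semigroup is almost contractive on a weighted $L^2$ space. One quadratic estimate on that space, together with its adjoint, gives both directions.

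Several ideas are borrowed. Telescoping a truncated square function is the martingale proof of Fefferman's inequality \cite{Ga,PX}. Our Lemma \ref{step} is an operator counterpart of the inductive step for the Bellman function $\sqrt x\,(2M-y)$ of Slavin and Volberg \cite{SV}. Square functions with a shifted semigroup time occur in \cite{M1,M2}, and the test functions used for Theorem \ref{B} are essentially those of \cite{M1}. The quadratic estimate for accretive operators is classical (see \cite{Mc}), and we include its proof. No lemma of \cite{M1} is used.

Section 1 contains the definitions and the two main theorems, and Section 2 contains their complete proofs. The formulation in \cite{M1} needs some small repairs, which are explained in Remarks \ref{nets} and \ref{finite}. Section 3 treats the $H^1$-BMO duality. Section 4 gives the duality inequality for semigroups with no monotonicity.

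\section{Preliminaries}

\subsection{Semigroups of operators}

Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. We write $L^p=L^p(\M,\tau)$ and $|x|^2=x^*x$. The commutative case is $\M=L^\infty(\Omega,\mu)$ with $\tau=\int\cdot\,d\mu$.

Throughout, $T_y=e^{yL}$ is a semigroup of normal unital completely positive maps on $\M$, symmetric with respect to $\tau$ and strongly continuous on $L^2$. It preserves the trace and acts as a strongly continuous contraction semigroup on $L^p$ for $1\le p<\infty$. An inequality $T\le T'$ means that $T'-T$ is a positive map.

The semigroup is \emph{quasi-monotone} if, for some $\alpha>0$, either $y^{-\alpha}T_y$ decreases in $y$ or $y^\alpha T_y$ increases in $y$. Put $\theta=2$ in the first case and $\theta=1/4$ in the second. We use quasi-monotonicity only through two immediate consequences:
\begin{align}
&T_{\theta t}\le 8^\alpha T_y\quad\text{and}\quad T_{2\theta t}\le 8^\alpha T_y
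&&\text{for } t/2\le y\le 2t, \label{Q1}\\
&T_y\le (v/u)^\alpha\,T_r
&&\text{for } u\le y\le v. \label{Q2}
\end{align}
In \eqref{Q2}, $r=u$ in the first case and $r=v$ in the second.

\subsection{Tent spaces associated with semigroups of operators}

Let $\HH=L^2(\R_+,\frac{dy}y;L^2)$, with inner product $\langle A,B\rangle=\int_0^\infty\tau(A_yB_y^*)\frac{dy}y$.

\begin{definition}\label{def}
For $A,B\in\HH$ set
\begin{align*}
S(A)&=\Big(\int_0^\infty T_y|A_y|^2\dy\Big)^{1/2},& \|A\|_{\T_1}&=\tau S(A),\\
\Pi B(t)&=T_t\int_0^t|B_y|^2\dy,& \|B\|_{\T_\infty}&=\sup_{t>0}\|\Pi B(t)\|_\infty^{1/2}.
\end{align*}
Let $\T_1^0$ and $\T_\infty^0$ be the subspaces of $\HH$ on which these norms are finite, and let $\T_1$ be the completion of $\T_1^0$. An element $B$ of $\T_\infty$ is the formal limit of a bounded net $(B^i)$ in $\T_\infty^0$ such that $\Pi B^i$ converges weak-$*$ in $\M\,\overline\otimes\,L^\infty(\R_+)$ and $\langle A,B^i\rangle$ converges for every $A\in\T_1^0$. These limits are denoted by $\Pi B$ and $\langle A,B\rangle$, and $\|B\|_{\T_\infty}=\|\Pi B\|_\infty^{1/2}$.
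\end{definition}

The main results are the following. They correspond to Theorems 1.2 and 1.4 of \cite{M1}, in their noncommutative forms, Theorems 2.1 and 2.3.

\begin{theorem}\label{A}
If $(T_y)$ is quasi-monotone, then $\T_\infty\subset(\T_1)^*$. Precisely,
\[
|\langle A,B\rangle|\le\sqrt2\cdot8^\alpha\,\|A\|_{\T_1}\|B\|_{\T_\infty},\qquad A\in\T_1^0,\ B\in\T_\infty .
\]
\end{theorem}

\begin{theorem}\label{B}
If $(T_y)$ is quasi-monotone, the following are equivalent.
\begin{enumerate}
\item[(a)] (The $L^{1/2}$ condition.) There is $c_0$ such that, for all $y>0$ and all positive $f,g\in L^1\cap L^2$,
\begin{equation}\label{half}
\big\|T_y\big[(T_yf)^{1/2}g\,(T_yf)^{1/2}\big]\big\|_{1/2}\le c_0\|f\|_1\|g\|_1 .
\end{equation}
\item[(b)] There is $C$ such that, for all $A\in\HH$,
\[
\|A\|_{\T_1}\le C\sup\{|\langle A,B\rangle|:B\in\T_\infty^0,\ \|B\|_{\T_\infty}\le1\}.
\]
\item[(c)] The left side of \eqref{half} is always finite, and $(\T_1)^*\subset\T_\infty$: there is $C$ such that every $\ell\in(\T_1)^*$ equals $\langle\cdot,B\rangle$ for some $B\in\T_\infty$ with $\|B\|_{\T_\infty}\le C\|\ell\|$.
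\end{enumerate}
Under (a), one can take $C=2^\alpha\sqrt{c_0}$ in (b) and (c).
\end{theorem}

\subsection{Noncommutative $L^p$ spaces}

We recall three standard facts. The first is the Kadison-Schwarz inequality $|T_yx|^2\le T_y|x|^2$ for $x\in L^2$. Since the square root is operator monotone, it gives
\begin{equation}\label{KS}
\tau\sqrt x\le\tau\sqrt{T_yx},\qquad x\in L^1_+ .
\end{equation}
The second is monotone convergence: if $0\le x_n\uparrow x$, then $\tau\sqrt{x_n}\uparrow\tau\sqrt x$ (see \cite{FK}). The third is that, for $\tau$-measurable operators,
\begin{equation}\label{F}
\begin{pmatrix}p&c^*\\ c&q\end{pmatrix}\ge0
\quad\Longrightarrow\quad c=q^{1/2}\,v\,p^{1/2}\ \text{ for some }v\in\M,\ \|v\|\le1 .
\end{equation}
Indeed, the two columns of the square root of the matrix have polar decompositions $v_1p^{1/2}$ and $v_2q^{1/2}$, and $v=v_2^*v_1$.

\section{Proofs of Theorems \ref{A} and \ref{B}}

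\begin{lemma}\label{step}
Let $a,b,c\in L^1$ with $\left(\begin{smallmatrix}a&c^*\\c&b\end{smallmatrix}\right)\ge0$ and $b$ bounded. If $S,V\in L^1_+$ and $V^2+a\le S^2$, then
\[
|\tau c|\le\tau(S-V)+\tfrac12\tau(Sb).
\]
\end{lemma}

\begin{proof}
Multiplying $c$ by a scalar of modulus one, we may assume $\tau c\ge0$. We have
\[
\begin{pmatrix}S^2&V+c^*\\V+c&1+b\end{pmatrix}\ge
\begin{pmatrix}V^2&V\\V&1\end{pmatrix}+\begin{pmatrix}a&c^*\\c&b\end{pmatrix}\ge0 .
\]
By \eqref{F}, $V+c=(1+b)^{1/2}vS$ with $\|v\|\le1$. Hence
\[
\tau V+\tau c=\tau\big(S^{1/2}(1+b)^{1/2}\cdot vS^{1/2}\big)\le\tfrac12\tau(S(1+b))+\tfrac12\tau S.\qedhere
\]
\end{proof}

We sum this inequality along a sequence of times. No monotonicity is needed here.

\begin{proposition}\label{sum}
Let $(t_k)_{k\in\mathbb Z}$ be positive and increasing. Let $(a_k)$ be summable in $L^1_+$, with $\sigma=\tau\sqrt{\sum_kT_{2t_k}a_k}<\infty$. Then there are $d_j\in L^1_+$ with $\sum_j\tau d_j\le\sigma$ such that
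\begin{equation}\label{sumineq}
\sum_k|\tau c_k|\le\sigma+\frac12\sum_j\tau(d_jC_j),\qquad C_j=T_{t_j}\sum_{k\le j}b_k,
\end{equation}
whenever $(b_k)$ is summable in $L^1_+$, each $C_j$ is bounded, and $\left(\begin{smallmatrix}a_k&c_k^*\\c_k&b_k\end{smallmatrix}\right)\ge0$ for all $k$.
\end{proposition}

\begin{proof}
Put
\[
S_k=\Big(\sum_{j\ge k}T_{2t_j-t_k}a_j\Big)^{1/2},\qquad V_k=T_{t_{k+1}-t_k}S_{k+1},\qquad d_k=S_k-V_k .
\]
By \eqref{KS}, $\tau S_k\le\tau\sqrt{\sum_{j\ge k}T_{2t_j}a_j}$. The right side is at most $\sigma$, and it tends to $0$ as $k\to\infty$ because these square roots decrease to $0$ in $L^1_+$. By the Kadison-Schwarz inequality,
\[
S_k^2=T_{t_k}a_k+T_{t_{k+1}-t_k}(S_{k+1}^2)\ge T_{t_k}a_k+V_k^2 .
\]
In particular $d_k\ge0$. Since $\tau d_k=\tau S_k-\tau S_{k+1}$, we have $\sum_k\tau d_k\le\sigma$. Iterating $S_k=d_k+T_{t_{k+1}-t_k}S_{k+1}$ gives $S_k=\sum_{j\ge k}T_{t_j-t_k}d_j$ in $L^1$.

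Apply $T_{t_k}$ to the entries of the $k$th matrix. The result is still positive, so Lemma \ref{step} and the symmetry of the semigroup give
\[
|\tau c_k|\le\tau d_k+\tfrac12\tau(S_k\,T_{t_k}b_k)=\tau d_k+\tfrac12\sum_{j\ge k}\tau(d_j\,T_{t_j}b_k).
\]
Now sum over $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Let $A\in\T_1^0$ and, at first, $B\in\T_\infty^0$. Apply Proposition \ref{sum} with $t_k=\theta2^k$ and
\[
\begin{pmatrix}a_k&c_k^*\\c_k&b_k\end{pmatrix}
=\int_{2^{k-1}}^{2^k}\begin{pmatrix}A_y^*A_y&A_y^*B_y\\B_y^*A_y&B_y^*B_y\end{pmatrix}\dy .
\]
By \eqref{Q1}, $\sigma\le8^{\alpha/2}\|A\|_{\T_1}$, and $C_j\le8^\alpha\,\Pi B(t)$ for $2^j\le t\le2^{j+1}$. Therefore
\[
|\langle A,B\rangle|\le\sigma+\frac{8^\alpha}2\sum_j2^{-j}\int_{2^j}^{2^{j+1}}\tau\big(d_j\,\Pi B(t)\big)\,dt .
\]
The $d_j$ depend only on $A$, and the right side is weak-$*$ continuous in $\Pi B$. So the inequality extends to all $B\in\T_\infty$, and yields
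\[
|\langle A,B\rangle|\le\sigma\big(1+\tfrac12\,8^\alpha\|B\|_{\T_\infty}^2\big).
\]
Replace $B$ by $\lambda B$, divide by $\lambda$, and minimize over $\lambda>0$.
\end{proof}

We turn to Theorem \ref{B}. Let
\[
K=\{B\in\HH:\ |\langle A,B\rangle|\le\|A\|_{\T_1}\text{ for all }A\in\HH\}.
\]
The next lemma holds for every semigroup. It also shows that $\|\cdot\|_{\T_1}$ satisfies the triangle inequality.

\begin{lemma}\label{norming}
For every $A\in\HH$, we have $\|A\|_{\T_1}=\sup_{B\in K}|\langle A,B\rangle|$.
\end{lemma}

\begin{proof}
Let $w=(S(A)+\varepsilon)^{-1}$ and $B_y=A_yT_y(w)$, so that $B\in\HH$. For $A'\in\HH$, complete positivity and \eqref{F} give $\int_0^\infty T_y(A_y^*A'_y)\frac{dy}y=S(A)\,v\,S(A')$ with $\|v\|\le1$. Thus
\[
|\langle A',B\rangle|=\Big|\tau\Big(w\int_0^\infty T_y(A_y^*A'_y)\dy\Big)\Big|=|\tau(wS(A)\,v\,S(A'))|\le\tau S(A'),
\]
and $B\in K$. Finally, $\langle A,B\rangle=\tau(wS(A)^2)$ increases to $\tau S(A)$ as $\varepsilon\downarrow0$.
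\end{proof}

\begin{lemma}\label{carl}
Let $(T_y)$ be quasi-monotone and satisfy \eqref{half}. For $B\in K$ and $u,t>0$,
\[
\Big\|T_u\int_0^t|B_y|^2\dy\Big\|_\infty\le c_0(1+t/u)^{2\alpha}.
\]
\end{lemma}

\begin{proof}
By monotone convergence, \eqref{half} holds for all $g\in L^1_+$. Let $\kappa=(1+t/u)^\alpha$. By \eqref{Q2} there is $r$ with $T_{u+y}\le\kappa T_r$ for $0\le y\le t$. Take a bounded $f\ge0$ with $\tau f\le1$, and put
\[
w=T_rf,\qquad b=\int_0^t|B_y|^2\dy,\qquad m=\tau(wb)<\infty,\qquad A_y=\chi_{(0,t]}(y)\,B_yw .
\]
Use successively $B\in K$, \eqref{KS}, the choice of $r$, and \eqref{half} with $g=w^{1/2}bw^{1/2}$:
\[
m=\langle A,B\rangle\le\tau S(A)\le\tau\sqrt{T_u(S(A)^2)}\le\tau\sqrt{\kappa\,T_r(wbw)}\le\sqrt{\kappa c_0m}.
\]
Hence $m\le\kappa c_0$, and $\tau(fT_ub)\le\kappa m\le\kappa^2c_0$. Take the supremum over $f$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
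(a)$\Rightarrow$(b). By Lemma \ref{carl} with $u=t$, every $B\in K$ has $\|B\|_{\T_\infty}\le2^\alpha\sqrt{c_0}$. Apply Lemma \ref{norming}.

(b)$\Rightarrow$(a). Fix $s>0$ and positive $f,g\in L^1\cap L^2$. Put
\[
t=s/\theta,\qquad x=g^{1/2}(T_sf)^{1/2},\qquad A_y=\chi_{(t/2,t]}(y)\,x .
\]
By \eqref{Q1}, $T_s|x|^2\le2\cdot8^\alpha S(A)^2$. For $B\in\T_\infty^0$, the Cauchy-Schwarz inequality and \eqref{Q1} give
\begin{equation}\label{test}
|\langle A,B\rangle|^2\le\|g\|_1\,\tau\Big(f\,T_s\int_{t/2}^t|B_y|^2\dy\Big)
\le8^\alpha\|g\|_1\,\frac1t\int_t^{2t}\tau\big(f\,\Pi B(y)\big)\,dy .
\end{equation}
So (b) yields $\|A\|_{\T_1}^2\le8^\alpha C^2\|f\|_1\|g\|_1$, and \eqref{half} holds with $c_0=2\cdot64^\alpha C^2$.

(b)$\Rightarrow$(c). Finiteness follows from (a). The functionals $\langle\cdot,B\rangle$ with $B\in\T_\infty^0$ and $\|B\|_{\T_\infty}\le C$ form a convex balanced subset of $(\T_1)^*$, by Theorem \ref{A}. By (b) and the bipolar theorem, its weak-$*$ closure contains the unit ball. Thus any $\ell$ is the pointwise limit of a net $\langle\cdot,B^i\rangle$ with $\|B^i\|_{\T_\infty}\le C\|\ell\|$. Pass to a subnet along which $\Pi B^i$ converges weak-$*$.

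(c)$\Rightarrow$(a). Take $A$ as above, and choose $r$ by \eqref{Q2} for the interval $[t/4,2t]$, which contains $s$. Then $(T_sf)^{1/2}=v(T_rf)^{1/2}$ for some $v\in\M$, so
\[
S(A)^2\le8^\alpha\,T_r\big[(T_rf)^{1/2}v^*gv\,(T_rf)^{1/2}\big].
\]
By the finiteness in (c), $A\in\T_1^0$. The outer inequality of \eqref{test} therefore extends to all $B\in\T_\infty$. Apply it to an element $B$ that represents a norming functional of $A$, and conclude as before.
\end{proof}

\begin{remark}\label{nets}
In \cite{M1}, $\T_\infty$ is defined with sequences, and only the convergence of $\Pi B^n$ is required. The example $B^n=(-1)^nB$ shows that convergence of the pairings must be required too. Nets are needed in general. If $\M=\ell^\infty(\Gamma)$ with $\Gamma$ uncountable and $T_y=\mathrm{id}$, then (a) holds, but sequences produce only functionals of countable support.

If $L^1$ is separable, then so is $\T_1$, and sequences suffice by weak-$*$ metrizability. To see the separability, note that the pairs $(A,S(A))$, $A\in\T_1^0$, form a separable subset of $\HH\times L^1$. Their convergence implies convergence in $\T_1$, since for every projection $e$ of finite trace
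\[
\|A-A'\|_{\T_1}\le\tau(e)^{1/2}\|A-A'\|_\HH+\sqrt2\,\|S(A)e^\perp\|_1+\sqrt2\,\|S(A')e^\perp\|_1 .
\]
\end{remark}

\begin{remark}\label{finite}
The finiteness in (c) is automatic when $\tau(1)<\infty$. It is tacit in \cite{M1}, where the proof of necessity starts from (b), and it cannot be omitted. For the Poisson semigroup on $\R$, every nonzero $A$ has $S(A)(x)\ge c_A/|x|$ for large $|x|$. Then $\T_1=\{0\}$, so $(\T_1)^*\subset\T_\infty$ holds trivially, while \eqref{half} fails.
\end{remark}

\section{$H^1$-BMO duality for subordinated Poisson semigroups}

Let $\Lambda=\sqrt{-L}$. The subordinated Poisson semigroup is given by (see \cite{St})
\[
P_s=e^{-s\Lambda}=\int_0^\infty\mu_s(u)\,T_u\,du,\qquad \mu_s(u)=\frac{s}{2\sqrt\pi}\,u^{-3/2}e^{-s^2/4u}.
\]
In this section $C$ denotes absolute constants. For $x\in L^2$ and $j=0,1,2$,
\begin{equation}\label{P}
P_{t+s}\le(1+s/t)P_t,\qquad |(s\Lambda)^jP_sx|^2\le C\,P_s|x|^2,
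\end{equation}
with $C=1$ for $j=0$. The first inequality holds because $\mu_s/s$ decreases in $s$. For the second, differentiation gives $(s\Lambda)^jP_s=\int p_j(s^2/u)\mu_s(u)T_u\,du$ with a polynomial $p_j$. The integral $\int p_j(s^2/u)^2\mu_s(u)\,du$ is finite and independent of $s$, so the Cauchy-Schwarz and Kadison-Schwarz inequalities apply.

Put $Q_s=s\Lambda P_s$. By the spectral theorem, $Qf=(Q_sf)_{s>0}$ defines a bounded map $Q:L^2\to\HH$ with adjoint $Q^*B=\int_0^\infty Q_sB_s\frac{ds}s$, and
\begin{equation}\label{repr}
\tau(f\varphi^*)=4\langle Qf,Q\varphi\rangle,\qquad f\in L^2_0:=(\ker L)^\perp,\quad \varphi\in L^2 .
\end{equation}
Following \cite{M1}, set $\Phi\varphi(t)=P_t|\varphi-P_t\varphi|^2$ and
\[
\|f\|_{H_c^1(P)}=\tau\Big[\Big(\int_0^\infty T_{s^2}|Q_sf|^2\ds\Big)^{1/2}\Big],\qquad
\|\varphi\|_{\BMO}=\sup_{t>0}\|\Phi\varphi(t)\|_\infty^{1/2}.
\]
Both vanish on $\ker L$. The space $H^1_c(P)$ is the completion of the set of $f\in L^2_0$ of finite norm. The space $\BMO$ consists of formal limits of elements of $L^2$, as in Definition \ref{def}, with $\Phi$ in place of $\Pi$ and the pairing $\tau(f\varphi^*)$.

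\begin{theorem}\label{C}
If $(T_y)$ is quasi-monotone, then $\BMO\subset(H^1_c(P))^*$, with
\[
|\tau(f\varphi^*)|\le c_\alpha\|f\|_{H^1_c(P)}\|\varphi\|_{\BMO}.
\]
If \eqref{half} also holds, then every $\ell\in(H^1_c(P))^*$ is given by some $\varphi\in\BMO$ with $\|\varphi\|_{\BMO}\le c_\alpha\sqrt{c_0}\,\|\ell\|$.
\end{theorem}

Both halves rest on the following lemma, which needs no monotonicity of $(T_y)$.

\begin{lemma}\label{LP}
For $t>0$, $x\in L^2$ and $B\in\HH$,
\[
P_t\int_0^t|Q_sx|^2\ds\le C\,P_t|x|^2,\qquad
P_t\Big|\int_0^tQ_sB_s\ds\Big|^2\le C\,P_t\int_0^t|B_s|^2\ds .
\]
\end{lemma}

\begin{proof}
Rescaling $L$, we may take $t=1$. It suffices to test against a bounded $f\in L^1_+$. Let $E$ be the Hilbert space obtained from $L^2$ with the seminorm $\|x\|_E^2=\tau(P_1(f)|x|^2)$ by separation and completion. By \eqref{P},
\begin{equation}\label{E}
\|P_s\|_{E\to E}^2\le1+s,\qquad \|(s\Lambda)^jP_s\|^2_{E\to E}\le C(1+s)\quad(j=1,2).
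\end{equation}
The map $L^2\to E$ is continuous with dense range. So $e^{-s}P_s$ induces a strongly continuous contraction semigroup on $E$. Call its generator $-G$; then $\operatorname{Re}\langle Gz,z\rangle_E\ge0$ on the domain of $G$. Let $R_s=(1+sG)^{-1}$ and $\psi_s=sGR_s^2$. Since $R_s=\psi_s+R_s^2$,
\[
-s\frac d{ds}\|R_sx\|_E^2=2\operatorname{Re}\langle\psi_sx,\psi_sx+R_s^2x\rangle_E\ge2\|\psi_sx\|_E^2 .
\]
Hence $\int_0^\infty\|\psi_sx\|_E^2\frac{ds}s\le\frac12\|x\|_E^2$. The adjoint semigroup on $E$ is also contractive, so the same bound holds for the $E$-adjoints of the $\psi_s$.

By functional calculus on $L^2$,
\[
Q_s+sP_s=M_s\psi_s=\psi_sM_s,\qquad M_s=(1+s+s\Lambda)^2P_s,
\]
and \eqref{E} gives $\|M_s\|_{E\to E}\le C$ for $s\le1$. Therefore $\int_0^1\|Q_sx\|_E^2\frac{ds}s\le C\|x\|_E^2$, which is the first inequality. The same bound holds for the $E$-adjoints of the $Q_s$, and its dual form is the second inequality.
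\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
The substitution $y=s^2$ transfers the results of Section 2 to the tent spaces defined with $T_{s^2}$ in place of $T_s$. In this proof $\T_1$, $\T_\infty$ and $K$ refer to those spaces. In particular $\|f\|_{H^1_c(P)}=\|Qf\|_{\T_1}$.

(i) We first derive a Carleson estimate, which is essentially that of \cite[Theorem 3.2]{M1} and \cite[Theorem 2.6]{JM}. For $\varphi\in L^2$ we have
\[
Q_s\varphi=Q_s(\varphi-P_t\varphi)+\frac st\,P_sQ_t\varphi,\qquad
Q_t\varphi=\sum_{k\ge0}2^{-k}Q_{2^kt}(\varphi-P_{2^kt}\varphi),
\]
where the series telescopes. Lemma \ref{LP} and \eqref{P} give
\begin{equation}\label{car}
P_t\int_0^t|Q_s\varphi|^2\ds\le C\,\Phi\varphi(t)+C\,P_t|Q_t\varphi|^2
\le C\,\Phi\varphi(t)+C\sum_{k\ge0}2^{-k}P_t\big[\Phi\varphi(2^kt)\big].
\end{equation}
By \eqref{Q1}, $T_{t^2}\le8^\alpha T_u$ for $t^2/(2\theta)\le u\le2t^2/\theta$. Integrating against $\mu_t(u)\,du$ gives $T_{t^2}\le c_\alpha P_t$. Hence $\|Q\varphi\|_{\T_\infty}\le c_\alpha\|\varphi\|_{\BMO}$.

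The right side of \eqref{car} is weak-$*$ continuous in $\Phi\varphi$. So the same bound holds for a formal limit $\varphi=\lim\varphi^i$, after passing to a subnet along which $Q\varphi^i$ defines an element of $\T_\infty$. The first assertion now follows from \eqref{repr} and Theorem \ref{A}.

(ii) Assume \eqref{half}, and let $B\in K$. Lemma \ref{carl} gives, for every $t>0$,
\begin{equation}\label{N}
\Big\|P_t\int_0^{2t}|B_s|^2\ds\Big\|_\infty\le c_0\int_0^\infty\Big(1+\frac{4t^2}u\Big)^{2\alpha}\mu_t(u)\,du=:N^2 .
\end{equation}
Here $N=c_\alpha\sqrt{c_0}$ is finite and independent of $t$. We claim that $\|Q^*B\|_{\BMO}\le CN$. Fix $t$ and write
\[
Q^*B=\varphi'+\sum_{k\ge0}\varphi_k,\qquad
\varphi'=\int_0^tQ_sB_s\ds,\qquad \varphi_k=\int_{2^kt}^{2^{k+1}t}Q_sB_s\ds .
\]
By \eqref{P}, Lemma \ref{LP} and \eqref{N}, $\Phi\varphi'(t)\le6P_t|\varphi'|^2\le CN^2$. With $u=2^kt$, the Cauchy-Schwarz inequality, \eqref{P} and \eqref{N} give
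\[
|\Lambda\varphi_k|^2\le\frac1{u^2}\int_u^{2u}|(s\Lambda)^2P_sB_s|^2\ds
\le\frac C{u^2}\,P_u\int_u^{2u}|B_s|^2\ds\le\frac{CN^2}{u^2}.
\]
Since $\varphi_k-P_t\varphi_k=\int_0^tP_r\Lambda\varphi_k\,dr$, we get $\|\varphi_k-P_t\varphi_k\|_\infty\le C2^{-k}N$. Summing over $k$ proves the claim.

By Lemma \ref{norming}, every $f\in L^2_0$ now satisfies
\[
\|f\|_{H^1_c(P)}=\sup_{B\in K}|\tau(f(Q^*B)^*)|\le CN\sup\{|\tau(f\varphi^*)|:\varphi\in L^2,\ \|\varphi\|_{\BMO}\le1\}.
\]
The bipolar theorem and weak-$*$ compactness finish the proof, as in the implication (b)$\Rightarrow$(c) of Theorem \ref{B}.
\end{proof}

\section{$H^1$ and BMO associated with general semigroups}

We now drop quasi-monotonicity and return to the notation of Section 1. Proposition \ref{sum} still applies, at the cost of replacing $T_y$ by $T_{2y}$ in the square function.

\begin{theorem}\label{D}
For $A\in\HH$ and $B\in\T_\infty^0$,
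\[
|\langle A,B\rangle|\le\sqrt2\;\tau\Big[\Big(\int_0^\infty T_{2y}|A_y|^2\dy\Big)^{1/2}\Big]\,\|B\|_{\T_\infty}.
\]
\end{theorem}

\begin{proof}
We may assume that the trace on the right is finite. For $\delta>0$ let $B_y^\delta=\frac1\delta\int_{e^{-\delta}y}^yB_s\frac{ds}s$. For $r\in[0,\delta]$ put
\[
t_k=e^{r+k\delta},\qquad a_k=\delta|A_{t_k}|^2,\qquad b_k=\delta|B^\delta_{t_k}|^2,\qquad c_k=\delta(B^\delta_{t_k})^*A_{t_k},
\]
and let $X_r=\sum_kT_{2t_k}a_k$. The average of $X_r$ over $r$ is $X=\int_0^\infty T_{2y}|A_y|^2\frac{dy}y$. By concavity, the average of $\tau\sqrt{X_r}$ is at most $\tau\sqrt X$. In particular, Proposition \ref{sum} applies for almost every $r$.

By the Cauchy-Schwarz inequality, $b_k\le\int_{t_{k-1}}^{t_k}|B_s|^2\frac{ds}s$, so $C_j\le\Pi B(t_j)$. After optimizing the scale of $B$, \eqref{sumineq} gives
\[
\Big|\sum_k\tau c_k\Big|\le\sqrt2\,\|B\|_{\T_\infty}\,\tau\sqrt{X_r}.
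\]
The average of $\sum_k\tau c_k$ over $r$ is $\langle A,B^\delta\rangle$. Finally, $B^\delta\to B$ in $\HH$ as $\delta\to0$.
\end{proof}

This contains the duality inequality of \cite[Theorem 4.1]{M1}.

\begin{corollary}
For $f\in L^2_0$ and $\varphi\in L^2$ for which the two factors on the right are finite,
\[
|\tau(f\varphi^*)|\le\frac9{\sqrt2}\;\tau\Big[\Big(\int_0^\infty T_s|LT_sf|^2\,s\,ds\Big)^{1/2}\Big]\,
\sup_{t>0}\Big\|T_t\int_0^t|LT_s\varphi|^2\,s\,ds\Big\|_\infty^{1/2}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{D} to $A_s=sLT_{2s}f$ and $B_s=sLT_s\varphi$. By the spectral theorem, $\tau(f\varphi^*)=9\langle A,B\rangle$.
\end{proof}

\begin{thebibliography}{CMS}

\bibitem[CMS]{CMS} R. R. Coifman, Y. Meyer, E. M. Stein, Some new function spaces and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem[FK]{FK} T. Fack, H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, Pacific J. Math. 123 (1986), 269--300.

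\bibitem[Ga]{Ga} A. M. Garsia, Martingale Inequalities: Seminar Notes on Recent Progress, Benjamin, 1973.

\bibitem[JM]{JM} M. Junge, T. Mei, BMO spaces associated with semigroups of operators, Math. Ann. 352 (2012), 691--743; arXiv:1111.6194.

\bibitem[JS]{JS} M. Junge, D. Sherman, Noncommutative $L^p$ modules, J. Operator Theory 53 (2005), 3--34.

\bibitem[Mc]{Mc} A. McIntosh, Operators which have an $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem[M1]{M1} T. Mei, Tent spaces associated with semigroups of operators, J. Funct. Anal. 255 (2008), 3356--3406; arXiv:0709.4226.

\bibitem[M2]{M2} T. Mei, An $H_1$-BMO duality theory in the framework of semigroups of operators, arXiv:1204.5082.

\bibitem[PX]{PX} G. Pisier, Q. Xu, Non-commutative martingale inequalities, Comm. Math. Phys. 189 (1997), 667--698.

\bibitem[SV]{SV} L. Slavin, A. Volberg, Bellman function and the $H^1$-BMO duality, arXiv:0809.0322.

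\bibitem[St]{St} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood-Paley Theory, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
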